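# Nonlinear Bogomolnyi-type bounds and the limits of stability of unconventional superconductors in zero field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Bogomolnyi-type bounds of Achúcarro and Mañes for two-component superconductors by adding total derivatives which depend nonlinearly on the order parameter. We determine exactly when their condition for the free energy to be bounded below is necessary, and replace it by a weaker explicit condition in all other cases. We also prove that the time reversal symmetry breaking state remains the absolute minimum beyond the region where the gradient energy is positive. When the quartic anisotropy $\sigma$ is small, the margin is proportional to $|\sigma|^{1/3}$, and our upper and lower bounds on its coefficient differ by less than 15%.

---

In a superconductor with a multicomponent order parameter [1], the gradient energy couples the magnetic field to the orbital moment of the pairs. When this coupling is strong, a modulated state with spontaneous currents can be favoured even in zero applied field. Such instabilities were studied by Zhitomirskii [2,4] and by Palumbo, Muzikar and Sauls [3], and modulated states were computed numerically in [5]. An instability signals a new phase only if the Landau-Ginzburg functional stays bounded below.

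Achúcarro and Mañes [6], whose account of the earlier work we follow, addressed this point with Bogomolnyi's method [7]. They found the exact domain of the time reversal symmetric phase and a sufficient condition for boundedness, and they left two questions open. The first is the domain of the time reversal symmetry breaking, or chiral, phase. It was known to extend beyond the region of positive gradient energy and to end in a first order transition [4], but the bounds of [6] do not reach beyond that region. The second is whether their condition for boundedness is necessary. Apart from a degenerate limit, they had numerical evidence for this on one line in parameter space and inconclusive results elsewhere.

In this paper we settle the second question and bracket the answer to the first. The total derivative used in [6] is quadratic in the order parameter. Ours carry weights which depend on its local polarization; they are null Lagrangians in the sense of [8]. We complement the resulting bounds with modulations of finite amplitude.

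We use the model of [6]. The order parameter $V=(V_1,V_2)$ is independent of $z$, and $D=\nabla-iA$, $B=\partial_xA_y-\partial_yA_x$. The free energy density is

$$F=\tfrac12B^2+F_G+\tfrac12\beta(\rho-1)^2+\tfrac12\sigma M^2,\tag{1}$$

$$F_G=\kappa_1|DV|^2+\kappa_2|D\cdot V|^2+\kappa_3\overline{D_\alpha V_\beta}\,D_\beta V_\alpha ,\tag{2}$$

where $\rho=|V|^2$ and $M=2\,\mathrm{Im}\,\bar V_1V_2$. We assume that $\beta$, $\lambda\equiv\beta+\sigma$, $\kappa_1$ and $\kappa_{123}\equiv\kappa_1+\kappa_2+\kappa_3$ are positive. Fields are smooth and periodic in a rectangle, $\langle\cdot\rangle$ is the spatial average, and $\cong$ denotes equality of averages. Our lower bounds also allow periodicity up to a gauge transformation. A state is called *stable* if it minimizes $\langle F\rangle$ in every rectangle.

Set $m=\min(\kappa_1,\kappa_{123})$, $g=\kappa_1+\kappa_3$ and

$$\gamma=\max\big(|\kappa_2|-\kappa_{123},\ |\kappa_3|-\kappa_1\big)=\max(-g,\ g-2m).\tag{3}$$

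The results of [6] then read as follows. For $\sigma>0$ the real homogeneous state is stable up to $\gamma=\sqrt\sigma$. For $\sigma<0$ the chiral state $V\propto(1,\pm i)$ is stable if $\gamma<0$. For either sign, $\langle F\rangle$ is bounded below if $\gamma<\sqrt\lambda$.

Since $F_G\ge0$ for $\gamma\le0$, we take $\gamma>0$. There are two cases:

- On the *lower side*, $g=-\gamma$, that is, $\kappa_3<-\kappa_1$. Here we set $c=0$.
- On the *upper side*, $g=2m+\gamma$, that is, $\kappa_3>\kappa_1$ or $\kappa_2<-\kappa_{123}$. Here we set $c=|\kappa_{23}|$, where $\kappa_{23}=\kappa_2+\kappa_3$.

In both cases we write $\mu=mc/(m+c)$. At fixed $\kappa_1$ and $\kappa_{123}$ the free energy is affine in $g$. Each side therefore has a single threshold $\gamma_b$ for boundedness and, when $\sigma<0$, a single threshold $\gamma_h$ for the stability of the chiral state.

Let us first construct the total derivatives. Put

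$$p=\frac{V_1-iV_2}{\sqrt2},\quad q=\frac{V_1+iV_2}{\sqrt2},\quad r=\sqrt\rho,\quad s=\frac M\rho,\quad C=\sqrt{1-s^2},$$

so that $\rho=|p|^2+|q|^2$ and $M=|p|^2-|q|^2$. With $(X_x,X_y)^\perp=(X_y,-X_x)$, define the real planar vectors

$$\xi_p=\nabla|p|,\quad \eta_p=\frac{\mathrm{Im}(\bar pDp)^\perp}{|p|},\quad \xi_q=\nabla|q|,\quad \eta_q=-\frac{\mathrm{Im}(\bar qDq)^\perp}{|q|}.$$

We set them to zero where the corresponding component vanishes; its covariant derivative vanishes almost everywhere on that set. From $[D_x,D_y]=-iB$,

$$\nabla\cdot(|p|\eta_p)=2\xi_p\cdot\eta_p-B|p|^2,\qquad \nabla\cdot(|q|\eta_q)=2\xi_q\cdot\eta_q+B|q|^2 .\tag{4}$$

Now make the orthogonal change of basis $r\xi_1=|p|\xi_p+|q|\xi_q$, $r\xi_2=|q|\xi_p-|p|\xi_q$, and likewise for $\eta$. Then $\xi_1=\nabla r$ and $\nabla s=2C\xi_2/r$. Write $\xi\cdot\eta=\xi_1\cdot\eta_1+\xi_2\cdot\eta_2$. The sum and difference of eqs. (4) are

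$$\nabla\cdot(r\eta_1)=2\xi\cdot\eta-MB,\tag{5}$$

$$\nabla\cdot[r(s\eta_1+C\eta_2)]=2s(\xi_1\cdot\eta_1-\xi_2\cdot\eta_2)+2C(\xi_1\cdot\eta_2+\xi_2\cdot\eta_1)-\rho B .$$

Eliminating $B$ gives

$$\nabla\cdot[rC(C\eta_1-s\eta_2)]=2(C\eta_1-s\eta_2)\cdot(C\xi_1-2s\xi_2).\tag{6}$$

Let $\theta(s)$ and $n(s)/C^2$ be Lipschitz and piecewise smooth. Multiplying (5) and (6) by these functions and integrating by parts, we obtain

$$\theta MB\cong2\theta\,\xi\cdot\eta+2C\theta'\,\xi_2\cdot\eta_1,\tag{7}$$

$$0\cong(C\eta_1-s\eta_2)\cdot\Big(\frac nC\,\xi_1+n'\xi_2\Big).\tag{8}$$

Zeros of $V$ are handled by inserting a factor $\rho/(\rho+\epsilon)$. The extra terms are bounded by a multiple of $|DV|^2$ and tend to zero pointwise as $\epsilon\to0$. The identity used in [6] is (7) with constant $\theta$.

To express $F_G$ in these variables, let $w=\eta-\xi$ and $D_\pm=D_x\pm iD_y$. One has $|DV|^2=|\xi|^2+|\eta|^2$ and

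$$|D\cdot V|^2+|D\times V|^2=|D_+p|^2+|D_-q|^2=|w|^2 .$$

Hence

$$F_G=\kappa_{123}|D\cdot V|^2+\kappa_1|D\times V|^2+2g\,\xi\cdot\eta.\tag{9}$$

At a given point, choose the axes so that $p$ and $q$ have the same phase, and let $w^x,w^y$ be the Cartesian components of the pair $(w_1,w_2)$. Since $\sqrt2\,D\cdot V=D_+p+D_-q$,

$$|D\cdot V|^2=(e_+\cdot w^x)^2+(e_-\cdot w^y)^2 .$$

The same formula with $e_+\leftrightarrow e_-$ gives $|D\times V|^2$. Here $e_\pm$ are the vectors $(1,\pm1)/\sqrt2$ of the $(p,q)$ basis. In the new basis their projectors are

$$\Pi_\pm=\frac12\begin{pmatrix}1\pm C&\mp s\\ \mp s&1\mp C\end{pmatrix}.$$

Using $2\xi\cdot\eta\cong MB$, we find on the lower and upper sides respectively

$$\langle F_G\rangle\ge\langle m|\eta-\xi|^2-\gamma MB\rangle,\tag{10a}$$

$$F_G\cong Q+\gamma MB,\qquad Q=m|\eta+\xi|^2+c\,[(e_\pm\cdot w^x)^2+(e_\mp\cdot w^y)^2],\tag{10b}$$

where the signs follow that of $\kappa_{23}$.

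The argument of [6] amounts to discarding $Q$. We will now show that, for $c>0$, $Q$ can absorb part of the coupling $\gamma MB$:

$$\langle Q+\mu\theta MB\rangle\ge0,\qquad \theta=\min(s^2/6,\ \gamma/\mu).\tag{11}$$

Write $\theta=js^2$ and $\theta'=2ls$, so that $0\le j,l\le1/6$, and put

$$\tau=\frac\mu m\in(0,1),\qquad a=\frac5{3(1+\tau)},\qquad E=a+\frac13 .$$

Subtracting $2a$ times (8) with $n=C^2$ from (7) gives $\theta MB\cong2\eta^Td\,\xi$, summed over Cartesian components, where

$$d=\begin{pmatrix}\theta-aC^2&2(a+l)sC\\ asC&\theta-2as^2\end{pmatrix}.$$

Its invariants are $\mathrm{tr}\,d=2js^2-a(1+s^2)$ and $\det d=-s^2\Omega$, with

$$\Omega=ja(1+s^2)-j^2s^2+2laC^2,\qquad 0\le\Omega\le a/2 .$$

It suffices to prove that, for each Cartesian component,

$$w^T\Lambda w+2\eta^T\alpha\,\xi\ge0,\qquad \alpha=2+\tau d,\qquad \Lambda^{-1}=1-\tau\Pi_\pm .\tag{12}$$

Let $\delta=\det\alpha=4+2\tau\,\mathrm{tr}\,d+\tau^2\det d$. Since $4-2\tau a=2E$,

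$$\delta\ge2E-(2\tau a+\tfrac12\tau^2a)s^2 .$$

As $\tau a\le5/6$, the coefficient of $s^2$ is at most $25/12$, while $2E\ge7/3$. Thus $\delta>0$ and $\delta\ge2EC^2$.

Minimizing (12) over $w$ at fixed $\xi$ leaves the matrix $\alpha+\alpha^T-\alpha^T\Lambda^{-1}\alpha$, which is congruent to $\alpha^{-1}+(\alpha^{-1})^T-\Lambda^{-1}$. Because $\alpha^{-1}=(\mathrm{tr}\,\alpha-\alpha)/\delta$, the latter equals $\tau S/\delta$, where

$$S=\delta\,\Pi_\pm+S_0,\qquad S_0=-(d+d^T)-\tau\det d .$$

Direct computation gives, for $s\ne0$,

$$\det S_0=-s^2\big[\delta\Omega+(a+2l)^2C^2\big],\qquad e_\mp^TS\,e_\mp=e_\mp^TS_0\,e_\mp=s^2X,$$

$$X=a+\frac a{1\pm C}-2j\mp2lC+\tau\Omega .$$

Our choice of $a$ ensures that

$$X-\Omega\ge\tfrac32a-\tfrac23-\tfrac12(1-\tau)a=\tfrac12E .$$

So $S$ has a positive diagonal entry in the basis $e_\pm$, and

$$\det S=\det S_0+\delta s^2X\ge s^2\big(2EC^2\cdot\tfrac12E-E^2C^2\big)=0 .$$

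Hence $S\ge0$, at $s=0$ by continuity. This proves (11).

We can now complete the square in $B$. Writing $X_+=\max(X,0)$,

$$\langle F\rangle\ge\Big\langle\tfrac12\rho^2\Big[\beta+\sigma s^2-s^2\big(\gamma-\tfrac16\mu s^2\big)_+^2\Big]-\beta\rho+\tfrac12\beta\Big\rangle .\tag{13}$$

For $c=0$ this follows directly from (10). If the square bracket is positive for all $|s|\le1$, the right side is bounded below independently of the rectangle. Therefore

$$\gamma_b\ge\min_{0<s\le1}\Big[\sqrt{\sigma+\beta/s^2}+\tfrac16\mu s^2\Big].\tag{14}$$

The right side is *strictly larger* than $\sqrt\lambda$ whenever $c>0$.

Let us turn to necessary conditions. Fix $t\in[-1,1]$ and $N>0$, and define $u(\phi),v(\phi)$ by

$$u_\phi=tv,\qquad v_\phi=u,\qquad u(0)=N,\qquad v(0)=0 .$$

For a periodic function $\phi(x)$, take $V=(u,iv)$ and $A=(0,\mp\phi')$, with the minus sign on the lower side. Then

$$M=2uv,\qquad M_\phi=2(u^2+tv^2),\qquad D\cdot V=u'+A_yv,\qquad D\times V=i(v'+A_yu).$$

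Replacing $V$ by $(-iv,u)$ exchanges $|D\cdot V|$ and $|D\times V|$ and leaves $\rho$ and $M$ unchanged. We may thus suppose that $m=\kappa_{123}$ on the lower side and $m=\kappa_1$ on the upper side. Eq. (9) and $M\phi''\cong-M_\phi\phi'^2$ give, in both cases,

$$\tfrac12B^2+F_G\cong\tfrac12\phi''^2+\gamma M\phi''+K_t\,v^2\phi'^2,\qquad K_t=m(1-t)^2+c(1+t)^2 .\tag{15}$$

Choose for $\phi$ an oscillation of amplitude $\phi_0$ solving $\phi''=-\nu M$, with $\nu>0$. Since $\nu\langle M^2\rangle=\langle M_\phi\phi'^2\rangle$,

$$\langle F\rangle=\tfrac12\langle M^2\rangle\Big[\nu^2-2\nu(\gamma-T)+\sigma+\frac\beta{\bar s^2}\Big]-\beta\langle\rho\rangle+\tfrac12\beta,\tag{16}$$

$$\bar s^2=\frac{\langle M^2\rangle}{\langle\rho^2\rangle},\qquad T=K_t\frac{\langle v^2\phi'^2\rangle}{\langle M_\phi\phi'^2\rangle}.$$

The numbers $\bar s$ and $T$ do not depend on $N$ or $\nu$. If $\gamma-T>\sqrt{\sigma+\beta/\bar s^2}$, the choice $\nu=\gamma-T$ makes the term of order $N^4$ negative. The period is proportional to $1/N$, so arbitrarily large values of $N$ fit in any rectangle. Hence

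$$\gamma_b\le\sqrt{\sigma+\beta/\bar s^2}+T .\tag{17}$$

Two values of $t$ are useful here. For $t=1$ we have $\rho=N^2\cosh2\phi$ and $M=N^2\sinh2\phi$, and $\phi$ obeys the sinh-Gordon equation. This reduction is familiar from two-component self-dual Chern-Simons systems [9]. The one-component analogue is Liouville's equation [10], which gives a sharp stability threshold in a related model [11].

The first integral $\phi'^2=\nu(\rho_{\max}-\rho)$ shows that $\phi'^2$ decreases with $\rho$. So $\langle\rho\phi'^2\rangle\le\langle\rho\rangle\langle\phi'^2\rangle\le\langle\rho^2\rangle^{1/2}\langle\phi'^2\rangle$. With $2v^2=\rho-N^2$, $M_\phi=2\rho$ and $\rho^2-M^2=N^4$, we get

$$T=c\Big(1-\frac{N^2\langle\phi'^2\rangle}{\langle\rho\phi'^2\rangle}\Big)\le c\big(1-\sqrt{1-\bar s^2}\big).$$

At least half of each period is spent in $|\phi|\ge\phi_0/2$, so $\langle\rho\rangle/N^2\to\infty$ as $\phi_0\to\infty$. Thus $\bar s$ takes all values in $(0,1)$, and

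$$\gamma_b\le\min_{0<s\le1}\Big[\sqrt{\sigma+\beta/s^2}+c\big(1-\sqrt{1-s^2}\big)\Big].\tag{18}$$

For $c=0$, the bounds (14) and (18) coincide and give $\gamma_b=\sqrt\lambda$.

In this case the free energy is also unbounded at the threshold itself. With $\nu=\gamma=\sqrt\lambda$, eq. (16) becomes $\tfrac12\beta(N^4+1)-\beta\langle\rho\rangle$. By convexity of $\cosh$, the period is at most $8\phi_0/[\nu N^2(\cosh2\phi_0-1)]^{1/2}$, which tends to zero as $\phi_0\to\infty$. So for every large $\phi_0$ some $N\in[1,2]$ fits the rectangle, and $\langle F\rangle\to-\infty$.

The second choice is $t=(m-c)/(m+c)$, for which $K_t=4\mu$. At small amplitude the oscillation is harmonic, so that $\bar s^2=2\phi_0^2+O(\phi_0^4)$ and $T=\tfrac14\mu\bar s^2+O(\bar s^4)$. Let $\beta\to0$ with $\sigma=O(\beta)$ and $m,c>0$ fixed. Since $\min_{s>0}(\sqrt\beta/s+ks^2)=(27k\beta/4)^{1/3}$, eqs. (14) and (17) yield

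$$\frac98-o(1)\le\frac{\gamma_b^3}{\mu\beta}\le\frac{27}{16}+o(1).\tag{19}$$

The true margin is of order $\beta^{1/3}$, whereas that of [6] is of order $\beta^{1/2}$.

Now consider the chiral phase, $-\beta<\sigma<0$. We rescale $V$, $A$ and inverse lengths by $\sqrt{\beta/\lambda}$, which leaves the $\kappa_i$ unchanged. Up to a positive factor, the free energy density measured from the chiral state is then

$$f=\tfrac12B^2+F_G+\tfrac12\lambda(\rho-1)^2+\tfrac12|\sigma|\rho^2C^2 .\tag{20}$$

For a necessary condition take $t=-1$, $N=1$ and $\phi=\phi_0\sin k_0x$ in (15), so that $\rho=1$ and $M=\sin2\phi$. Using $\sin^2\phi\le\phi^2$ and $C^2\le1$,

$$\langle f\rangle\le\tfrac14\phi_0^2k_0^4-\gamma\phi_0^2k_0^2+\tfrac12(m+\gamma)\phi_0^4k_0^2+\tfrac12|\sigma| .$$

The values $k_0^2=4\gamma/3$ and $\phi_0^2=2\gamma/[3(m+\gamma)]$ show that the chiral state is *not* stable if

$$|\sigma|<\frac{16\,\gamma^3}{27(m+\gamma)} .\tag{21}$$

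In the other direction, inserting (11) in (20) and completing the square gives

$$\gamma_h\ge\min_{0<s\le1}\Big[\sqrt{|\sigma|(s^{-2}-1)}+\tfrac16\mu s^2\Big].\tag{22}$$

This is explicit, but it is empty for $c=0$, and it involves $\mu$ where (21) involves $m$. The reason is that we have not used the cost of varying $\rho$. We will now exploit that cost and prove that, on both sides and for any $\kappa_{23}$, the chiral state is stable if

$$|\sigma|\ge\frac{8\gamma^3}{9m}\big(1+K\gamma^{1/5}\big)\qquad\text{and}\qquad\gamma\le\gamma_0 .\tag{23}$$

Here $\gamma_0>0$ depends only on $m$ and on a positive lower bound for $\lambda$. The letter $K$ denotes constants depending at most on $m$, which may change from line to line.

Exchanging $p$ and $q$ turns $|\eta+\xi|$ into $|\eta-\xi|$ and $M$ into $-M$. After dropping the term in $c$, it maps (10b) to (10a), so we need only treat the latter. Define

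$$\mathcal E=\langle|w|^2+B^2+(\rho-1)^2\rangle ,$$

and let $\mathcal B$ be the set where $\rho\notin[\frac12,2]$. Let $\tilde s=s\chi_0(\rho)$, where $0\le\chi_0\le1$ is a fixed smooth function, compactly supported in $(0,\infty)$ and equal to 1 on $[\frac12,2]$. The first step is to show that, for all periodic $\psi$,

$$\langle|\xi_1|^2+1_{\mathcal B}|DV|^2\rangle\le K\mathcal E,\qquad |\langle\nabla\tilde s\cdot\nabla\psi\rangle|\le K\mathcal E^{1/2}\langle\psi^2+|\nabla\psi|^2\rangle^{1/2}.\tag{24}$$

Extend the fields to the plane. Let $U_R$ be the disc of radius $R$ about an arbitrary point, and put $\epsilon^2=\int_{U_2}[|w|^2+B^2+(\rho-1)^2]$. It is enough to prove, for $\psi$ supported in $U_1$,

$$\int_{U_1}\big(|\xi_1|^2+1_{\mathcal B}|DV|^2\big)\le K\epsilon^2,\qquad \Big|\int\nabla\tilde s\cdot\nabla\psi\Big|\le K\epsilon\|\psi\|_{H^1}.\tag{25}$$

Indeed, (24) follows by averaging over the centre of the disc. For the second inequality one uses the translates of a bump function as a partition of unity, and then the Cauchy-Schwarz inequality. We distinguish two cases, separated by a small absolute constant $\epsilon_0\le1$.

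- For $\epsilon\ge\epsilon_0$, write (5) as $|DV|^2=|w|^2+MB+\nabla\cdot(r\eta_1)$ and integrate against the square of a cutoff function. This gives
$$\int_{U_1}|DV|^2\le K\int_{U_2}(|w|^2+\rho|B|+\rho)\le K(1+\epsilon^2)\le K\epsilon^2 .$$
Since $|\xi_1|$ and $|\nabla\tilde s|$ are at most $K|DV|$, (25) follows.

- For $\epsilon<\epsilon_0$, choose on $U_2$ the gauge in which $A$ is the rotated gradient of the Newtonian potential of $B1_{U_2}$. Then $\|A\|_{L^4}\le K\epsilon$. The pair $\Psi=(p,\bar q)$ is bounded in $L^4$, so $\|(\partial_x+i\partial_y)\Psi\|_{L^2}\le K\epsilon$. The Cauchy transform, which maps $L^2(U_2)$ boundedly into $H^1(U_2)$, gives
$$\Psi=H+R,\qquad H\text{ holomorphic},\qquad\|R\|_{H^1}\le K\epsilon .$$
By Sobolev's inequality, $\||H|^2-1\|_{L^2}\le K\epsilon$. Integrating $\Delta(|H|^2-1)=4|H'|^2$ against a cutoff and using the mean value inequality, we get $|H'|^2\le K\epsilon$ on $U_{3/2}$. The interior estimate for Poisson's equation then shows that $|H|^2-1$ and its gradient are $O(\epsilon)$ on $U_1$. We fix $\epsilon_0$ so that $\frac34\le|H|^2\le\frac54$ there.

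  It follows that $|R|$ exceeds a fixed constant on $\mathcal B\cap U_1$, so this set has area at most $K\epsilon^2$. As $|DV|\le|\nabla H|+|\nabla R|+|A||\Psi|$, its contribution to (25) is at most $K\epsilon^2$. Next, for any fixed smooth compactly supported function $\Phi$ on $\mathbb C^2$,
$$\|\nabla[\Phi(\Psi)-\Phi(H)]\|_{L^2(U_1)}\le K\epsilon .$$
Taking $\Phi=r\chi_0(\rho)$ bounds $\xi_1$ outside $\mathcal B$, because $\nabla|H|=O(\epsilon)$. Taking $\Phi=\tilde s$ gives the second part of (25), because $\Phi(H)=(|H_1|^2-|H_2|^2)/|H|^2$ has Laplacian $O(\epsilon)$.

This proves (24). Substituting $\eta=\xi+w$ in (8) with $n=C^2$, and using the Cauchy-Schwarz inequality, we also obtain

$$\langle s^2|\xi_2|^2\rangle\le K\mathcal E,\qquad\text{and hence}\qquad\langle|C\eta_1-s\eta_2|^2\rangle\le K\mathcal E .\tag{26}$$

The second step is to find the precise constant in (26) near $s=0$. Fix a smooth even function $0\le\chi\le1$ which equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. For $\ell\le1/4$, let $n'=s\chi(s/\ell)$ with $n=0$ for $|s|\ge2\ell$. Then $|n|\le K\ell^2$, $|n'|\le2\ell$ and $|n''|\le K$. We claim that

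$$I\equiv\langle sn'|\xi_2|^2\rangle\le\langle|w|^2\rangle+K\ell^{1/2}\mathcal E .\tag{27}$$

Eq. (8), together with (24) and (26), gives

$$I=\langle n'\xi_2\cdot(Cw_1-sw_2)\rangle+\langle Cn'\xi_1\cdot\xi_2\rangle+O(\ell^2\mathcal E).$$

The first term is at most $\frac12I+\frac12\langle|w|^2\rangle$, since $n'^2\le sn'$. Let $\tilde\rho$ be $\rho$ truncated to $[\frac12,2]$. By (24), the second term equals $\frac14\langle\nabla\tilde\rho\cdot\nabla n(\tilde s)\rangle+O(\ell\mathcal E)$.

To estimate it, put $Y=(1-\Delta)^{-1}\tilde s$ and $h=\tilde s-Y=-\Delta Y$. The maximum principle gives $|Y|\le1$. Testing $(1-\Delta)h=-\Delta\tilde s$ against $h$ and using (24),

$$\langle h^2+|\nabla h|^2\rangle\le K\mathcal E,\qquad\langle|\nabla^2Y|^2\rangle=\langle h^2\rangle\le K\mathcal E .$$

For a function $G(Y)$, integration by parts gives

$$\langle G'(Y)|\nabla Y|^4\rangle\le K\sup|G|\;\langle|\nabla Y|^2|\nabla^2Y|\rangle .$$

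With $G=Y$ this yields $\langle|\nabla Y|^4\rangle\le K\mathcal E$. With $G=\int_0^Yn''^2$, for which $|G|\le K\ell$, it yields $\langle n''(Y)^2|\nabla Y|^4\rangle\le K\ell\mathcal E$. Consequently

$$\langle|\Delta n(Y)|^2\rangle\le K\ell\mathcal E .$$

Moreover $|n'(\tilde s)-n'(Y)|^2\le K\ell|h|$, so

$$\langle|\nabla[n(\tilde s)-n(Y)]|^2\rangle\le K\langle\ell^2|\nabla h|^2+\ell|h||\nabla Y|^2\rangle\le K\ell\mathcal E .$$

In the identity

$$\langle\nabla\tilde\rho\cdot\nabla n(\tilde s)\rangle=\langle\nabla\tilde\rho\cdot\nabla[n(\tilde s)-n(Y)]\rangle-\langle(\tilde\rho-1)\Delta n(Y)\rangle$$

both terms are therefore $O(\ell^{1/2}\mathcal E)$. This proves (27).

The last step is again a completion of squares. Let $\theta=\min(ks^2,\gamma)$, with $m/12\le k\le m/6$ and $\gamma$ small. Eq. (8) with $\theta-\gamma$ in place of $n$ gives $\langle C\theta'\xi_2\cdot\eta_1\rangle=\langle s\theta'\xi_2\cdot\eta_2\rangle+O(\gamma\mathcal E)$. Eq. (7) then becomes

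$$\langle\theta MB\rangle=2\langle(\theta+s\theta')\,\xi_2\cdot(\xi_2+w_2)\rangle+O(\gamma\mathcal E).$$

Now $0\le\theta+s\theta'\le3\theta$ and $\theta\le\sqrt{k\gamma}\,|s|$. Also $\theta\le ksn'+\gamma s^2/\ell^2$, with $n$ as in (27). Taking $\ell=\gamma^{2/5}$ and using (26) and (27),

$$\langle\theta MB\rangle\le6k\langle|w|^2\rangle+\omega\mathcal E,\qquad\omega=K\gamma^{1/5},\tag{28}$$

where $K$ is independent of $k$. Choose $6k=m-\omega$, and take $\gamma$ small enough that $\omega<\frac12\min(1,m,\lambda)$. Then (10a), (20) and (28) give

$$\langle f\rangle\ge\Big\langle\tfrac12\rho^2\Big[|\sigma|C^2-\frac{s^2(\gamma-ks^2)_+^2}{1-2\omega}\Big]\Big\rangle .$$

The numerator is at most $4\gamma^3/(27k)$, and it vanishes unless $C^2>1-\gamma/k$. So $\langle f\rangle\ge0$ provided

$$|\sigma|\,(1-\gamma/k)(1-2\omega)\ge\frac{8\gamma^3}{9(m-\omega)} ,$$

which establishes (23).

To summarize, with $\gamma$ defined by (3), we have obtained the following conditions.

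If $\kappa_3<-\kappa_1$ or $\kappa_{23}=0$, the free energy is bounded below *if and only if* $\gamma<\sqrt{\beta+\sigma}$. This proves what was observed numerically in [6] for $\kappa_{23}=0$, and extends it to the whole lower side.

On the upper side with $\kappa_{23}\ne0$, that condition is *never* necessary. The threshold lies between (14) and (18), and it follows the cube root law (19) when the quartic couplings are small.

For every $-\beta<\sigma<0$, the chiral state is stable on both sides up to a strictly positive threshold $\gamma_h$. As $\sigma\to0^-$ at fixed $\beta$, $\kappa_1$ and $\kappa_{123}$, eqs. (21) and (23) give

$$\Big(\frac98\Big)^{1/3}-o(1)\le\frac{\gamma_h}{\big[\,|\sigma|\min(\kappa_1,\kappa_{123})\big]^{1/3}}\le\Big(\frac{27}{16}\Big)^{1/3}+o(1).\tag{29}$$

The coefficient thus lies between 1.04 and 1.20. The domain of the homogeneous phases widens as $|\sigma|^{1/3}$ for $\sigma<0$, in contrast with $\sigma^{1/2}$ for $\sigma>0$. In the range where (21) holds and $\gamma$ is below the bound (14), the free energy is bounded below but is not minimized by a homogeneous state.

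Two gaps remain. We have not found the exact coefficients in (19) and (29), where the bounds differ by a factor $(3/2)^{1/3}\approx1.145$ in $\gamma$. And away from these limits we have only bounds on $\gamma_h$, and on $\gamma_b$ for $c>0$. Of these, (14), (18), (21) and (22) are explicit, while the constants $K$ and $\gamma_0$ in (23) have not been evaluated.
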